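\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\maj}{\mathrm{maj}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[An entropic Hudson theorem]{An entropic Hudson theorem and the thermodynamic limit of quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

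\begin{abstract}
By Gross's version of Hudson's theorem, a pure state of finitely many qudits of odd dimension has a nonnegative Wigner distribution only if it is a stabilizer state. The analogous statement for mixed states is false. We prove that entropy controls this failure: if a state of $n$ qudits has a nonnegative Wigner distribution, the squared distances of its marginals from the stabilizer polytope add up to at most a constant times its entropy, uniformly in $n$. Consequently, a translation-invariant state of an infinite spin system with zero mean entropy has a nonnegative Wigner distribution if and only if it is a mixture of stabilizer states. We also prove Hudson's theorem for pure states with bounded entanglement, and for unique ground states in any dimension, gapped or not. Without such hypotheses we show that Hudson's theorem is false in the thermodynamic limit. Among the states of the quasi-local algebra with nonnegative Wigner distribution, the generic one is pure and is not a stabilizer state. There are also translation-invariant counterexamples.
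\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a finite Abelian group of odd order $d\geq3$. The \emph{Wigner distribution} of an operator $\rho$ on $\ell^2(A)$, with kernel $\rho(x,y)$, is
\begin{equation}\label{eq:wigner}
W_\rho(x,\xi)=\sum_{y\in A}\rho(x+2^{-1}y,\,x-2^{-1}y)\,\overline{\xi(y)},\qquad (x,\xi)\in A\times\widehat A.
\end{equation}
We call $\rho$ \emph{Wigner-positive} if $\rho\geq0$ and $W_\rho\geq0$.

Formula \eqref{eq:wigner} is the discrete form of the phase-space density of Wigner \cite{wigner}. On the line, Hudson \cite{hudson} proved that the Wigner-positive pure states are the Gaussians. Gross \cite{gross} proved that on $\Z_d^n$ they are the \emph{stabilizer states}, that is, the states in which every Weyl--Heisenberg operator has expectation of modulus $0$ or $1$. These results matter in quantum computation because Wigner positivity permits classical simulation \cite{mari,veitch12}.

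Two questions remain. The first concerns mixed states. Gross showed that a Wigner-positive state need not belong to the convex hull $\cP(A)$ of the stabilizer states. Such \emph{bound magic} states have been studied since then \cite{veitch12,zurel,frembs}; see \cite{mandilara} for the continuous case. What is left of Hudson's theorem for them?

The second concerns infinitely many qudits. Nicola and Riccardi \cite{NR} proved Hudson's theorem on $2$-regular LCA groups with a compact open subgroup and measure-preserving doubling map. They applied it to spin systems through the spaces $\ell^2(\bigoplus_jA_j)$ and $L^2(\prod_jA_j)$. Each of these spaces carries one irreducible representation of the observable algebra, and its vectors are quasi-local excitations of a fixed product state. A translation-invariant state other than that product state is never of this kind. Does Hudson's theorem hold for all pure states of an infinite system?

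Our first result answers the first question for large systems of low entropy. Let $S(\rho)$ be the von Neumann entropy, and let
\[
\cN(\rho)=\min\{S(\rho\|\sigma):\ \sigma\text{ is a Wigner-positive state}\}
\]
be the relative entropy of Wigner negativity (cf.\ \cite{veitch14,liu}). It vanishes exactly when $W_\rho\geq0$. Distances are taken in trace norm.

\begin{theorem}\label{thm:main}
There is a constant $C_A$, depending only on $A$, such that for every $n$ and every state $\rho$ on $\ell^2(A^n)$, with one-site marginals $\rho_1,\dots,\rho_n$,
\begin{equation}\label{eq:main}
\sum_{j=1}^n\dist\big(\rho_j,\cP(A)\big)^2\leq C_A\big(S(\rho)+\cN(\rho)\big).
\end{equation}
\end{theorem}

Replacing $A$ by $A^k$ gives the same statement for blocks of $k$ qudits. Thus bound magic on a positive fraction of a system requires extensive entropy. Tensor powers of a bound magic state show that the linear dependence on $S(\rho)$ cannot be improved. The closest result we know is the robust Hudson theorem of Gross, Nezami and Walter \cite{GNW}, which concerns pure states of small total negativity. In \eqref{eq:main} both the entropy and the negativity may grow with $n$.

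Now place a copy of $\ell^2(A)$ at each site of $\Z^\nu$, and let $\fA$ be the quasi-local $C^*$-algebra. A state $\omega$ of $\fA$ is \emph{Wigner-positive} if all its density matrices $\omega_\Lambda$, $\Lambda\subset\Z^\nu$ finite, are. Equivalently, its Wigner distribution is a probability measure on $(A\times\widehat A)^{\Z^\nu}$. These states form a weak* compact convex set $\cW$. We call $\omega$ a \emph{stabilizer state} if every $\omega_\Lambda$ is one. Put $Q_m=\{1,\dots,m\}^\nu$. The \emph{mean entropy} of a translation-invariant state is $\lim_m m^{-\nu}S(\omega_{Q_m})$.

\begin{theorem}\label{thm:zero}
Let $\omega$ be a translation-invariant state with zero mean entropy. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\omega$ is Wigner-positive.
\item[(b)] $\liminf_m m^{-\nu}\cN(\omega_{Q_m})=0$.
\item[(c)] $\omega$ belongs to the weak* closed convex hull of the stabilizer states.
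\end{itemize}
If $\omega$ is pure, they hold if and only if $\omega$ is a stabilizer state.
\end{theorem}

So the mixed-state Hudson theorem, refuted by Gross for finite systems, is true in the thermodynamic limit at zero mean entropy. This covers all translation-invariant states obeying an area law, with or without logarithmic corrections. A pure state of this kind is either a stabilizer state or has extensive negativity. Extensive negativity was observed numerically in the Potts chain by White, Cao and Swingle \cite{white}.

We have two further sufficient conditions.

\begin{theorem}\label{thm:pure}
A Wigner-positive pure state $\omega$ of $\fA$ is a stabilizer state in each of the following cases.
\begin{itemize}
\item[(a)] $\inf_n\tr\omega_{\Lambda_n}^2>0$ for some sequence of finite sets $\Lambda_n\uparrow\Z^\nu$. This holds in particular if $\sup_nS(\omega_{\Lambda_n})<\infty$.
\item[(b)] $\omega$ is the only translation-invariant ground state of a translation-invariant interaction of finite range.
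\end{itemize}
\end{theorem}

Case (a) includes every vector of every incomplete tensor product, and so the spin systems of \cite{NR} with $A_j=A$. Case (b) assumes neither a gap nor an entropy bound.

Some hypothesis is needed, because the answer to the second question is negative.

\begin{theorem}\label{thm:generic}
The pure states form a dense $G_\delta$ subset of $\cW$, while the stabilizer states form a closed nowhere dense subset. In particular, every Wigner-positive state is a weak* limit of Wigner-positive pure states that are not stabilizer states.
\end{theorem}

\begin{theorem}\label{thm:TI}
On $\Z^\nu$ with two qudits per site, that is, with local group $A\times A$, there is a translation-invariant Wigner-positive pure state that is not a stabilizer state.
\end{theorem}

By Theorem \ref{thm:zero}, this state has positive mean entropy. The entropy hypothesis there cannot be removed, even for pure states (compare \cite{farkas}). The boundedness in Theorem \ref{thm:pure}(a) is also optimal, as shown in Section \ref{sec:examples}. We do not treat the analogue of Theorem \ref{thm:TI} for a single qudit of prime dimension per site, and we do not compute $C_A$.

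Section \ref{sec:main} is devoted to Theorem \ref{thm:main}. The key step is a bound for the Hilbert--Schmidt norm of a Wigner-positive operator that tensorizes (Proposition \ref{prop:product}). We pass from this norm to entropy by measuring a random set of sites. That device is familiar from \cite{raghavendra,brandao}, and the form of \eqref{eq:main} recalls Marton's transportation inequality \cite{marton}. Theorems \ref{thm:zero} and \ref{thm:pure} are proved in Section \ref{sec:limit}.

In Section \ref{sec:counter} we prove Theorems \ref{thm:generic} and \ref{thm:TI}. We purify small regions by the standard method of decoupling with random Weyl operators \cite{groisman,mother}. The new point is that, after a small rotation of each qudit, the resulting coherences are exponentially small in phase space. There is an analogy with the private states of \cite{horodecki}. Without the positivity constraint, density of pure states goes back to Glimm \cite{glimm} and, in the translation-invariant case, to \cite{FNW}. Section \ref{sec:examples} contains examples.

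\section{Notation and preliminaries}
\subsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. The normalized trace is $\tau$, and $\|X\|_\tau=\tau(X^*X)^{1/2}$. Positive functionals on matrix algebras are identified with their densities. A \emph{qudit} is a copy of $\ell^2(A)$, with basis $|x\rangle$, $x\in A$, and $H_\Lambda=\ell^2(A^\Lambda)$. Lattice translations act on $\fA$ by automorphisms $\vartheta_x$. In Section \ref{sec:main}, $C$ denotes positive constants depending only on $A$.

\subsection{Phase-space analysis on finite groups}
The facts in this and the next subsection are standard; see \cite{gross,NR}. Let $V=A\times\widehat A$. The Weyl--Heisenberg operators and the phase-point operators are
\[
w(x,\xi)f(t)=\xi(t-2^{-1}x)f(t-x),\qquad \Pi(x,\xi)f(t)=\xi(2t-2x)f(2x-t).
\]
The unitaries $w(z)$, $z\in V$, are an orthonormal basis for $\|\cdot\|_\tau$. The product $w(z)w(z')$ equals $w(z+z')$ up to a phase, and the average of $w(z)^*Xw(z)$ over $z$ is $\tau(X)I$.

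The $\Pi(u)$ are self-adjoint unitaries with $\tr\Pi(u)=1$, $\sum_u\Pi(u)=dI$ and $\tr\Pi(u)\Pi(v)=d\,\delta_{uv}$. Moreover $z\mapsto\tr w(z)\Pi(u)$ is a character of $V$. We have $W_X(u)=\tr X\Pi(u)$, and therefore
\begin{equation}\label{eq:moyal}
X=\frac1d\sum_uW_X(u)\Pi(u),\qquad \tr X^*Y=\frac1d\sum_u\overline{W_X(u)}W_Y(u).
\end{equation}
On product groups $w$ and $\Pi$ are tensor products. By \eqref{eq:moyal}, if $X$ and $E$ are Wigner-positive, so is the partial trace $\tr_1(X(E\otimes I))$. This applies in particular to marginals.

\subsection{Stabilizer states}
A subgroup $L\subset V$ is \emph{isotropic} if the operators $w(z)$, $z\in L$, commute. Then $w|_L$ is a representation. Every $z\in V$ lies in a maximal isotropic subgroup, and these subgroups have order $d$. The stabilizer states on $\ell^2(A)$ are exactly the operators
\[
\zeta_{L,\chi}=\frac1d\sum_{z\in L}\overline{\chi(z)}w(z),\qquad L\text{ isotropic},\ \chi\in\widehat L.
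\]
They form a finite set $\cS(A)$, with convex hull $\cP(A)$. Each is Wigner-positive and is a multiple of a projection of rank $d/|L|$. The stabilizer states of $\fA$ form a weak* closed subset of $\cW$.

We use Hudson's theorem in the following form; see \cite{gross} for $\Z_d^n$ and \cite[Theorems 1.1 and 2.9]{NR} in general.

\begin{theorem}\label{thm:hudson}
On a finite Abelian group of odd order, a Wigner-positive pure state is a stabilizer state.
\end{theorem}

Let $y$ run over the pairs $(L,\chi)$ with $L$ maximal isotropic. Let $E_y$ be $\zeta_{L,\chi}$ divided by the number of such subgroups. The $E_y$ are Wigner-positive and of rank one, they add up to $I$, and they span all operators. We fix a real-linear map $a\mapsto(r_y(a))_y$, with real values, on self-adjoint operators such that
\begin{equation}\label{eq:r}
a=\sum_yr_y(a)E_y,\qquad |r_y(a)|\leq C\|a\|.
\end{equation}

\subsection{Pure states}
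A state $\omega$ is pure if and only if every functional $0\leq\phi\leq\omega$ is a multiple of $\omega$. For a local Weyl operator $a$, set
\[
\delta_a(\omega)=\sup_{0\leq\phi\leq\omega}|\phi(a)-\phi(I)\omega(a)|\leq2.
\]
Thus $\omega$ is pure if and only if all $\delta_a(\omega)$ vanish. We use the same notation for states of finite systems.

\begin{lemma}\label{lem:delta}
\begin{itemize}
\item[(a)] Let $\rho,\rho'\geq0$ be matrices of trace at most $1$, and let $0\leq\phi\leq\rho$. There is $0\leq\phi'\leq\rho'$ with $\|\phi-\phi'\|_1\leq2\|\rho-\rho'\|_1^{1/2}$.
\item[(b)] For states of a finite system, $|\delta_a(\rho)-\delta_a(\rho')|\leq6\|\rho-\rho'\|_1^{1/2}$.
\item[(c)] For a state of $\fA$, $\delta_a(\omega_\Lambda)$ decreases to $\delta_a(\omega)$ as $\Lambda\uparrow\Z^\nu$. In particular, $\delta_a$ is weak* upper semicontinuous.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\phi=\sqrt\rho\,e\sqrt\rho$ with $0\leq e\leq I$, and put $\phi'=\sqrt{\rho'}e\sqrt{\rho'}$. Then (a) follows from H\"older's inequality and the Powers--St\o rmer inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\leq\|\rho-\rho'\|_1$ \cite{powers}. With $s=\|\rho-\rho'\|_1\leq2$, part (a) bounds the difference in (b) by $4\sqrt s+s\leq6\sqrt s$.

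In (c), restricting $\phi$ gives the monotonicity and $\delta_a(\omega)\leq\delta_a(\omega_\Lambda)$. Conversely, maximizers $\phi_\Lambda\leq\omega_\Lambda$ have a subsequence converging on local observables to some $0\leq\phi\leq\omega$.
\end{proof}

We also use Milman's theorem: if $K$ is a set of states, every extreme point of its weak* closed convex hull lies in the closure of $K$.

\section{The entropic inequality and its proof}\label{sec:main}
We begin with a stable form of Theorem \ref{thm:hudson}, applied to the kernel of a density matrix.

\begin{lemma}\label{lem:stable}
Let $\mu$ be a state on $\ell^2(A)$ and $\eps\geq0$. If $\tr(\mu\Pi(u)\mu\Pi(v))\geq-\eps$ for all $u,v\in V$, then $\dist(\mu,\cS(A))\leq C\eps$.
\end{lemma}
\begin{proof}
Let $f\in\ell^2(A\times A)$ be the kernel of $\mu/\|\mu\|_2$. Then
\begin{equation}\label{eq:kernel}
\langle f,(a\otimes b^{\mathsf T})f\rangle=\tr(\mu a\mu b)/\tr\mu^2.
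\end{equation}
Since $\Pi(x,\xi)^{\mathsf T}=\Pi(x,-\xi)$, the function
\[
K_\mu(u,v)=\tr(\mu\Pi(u)\mu\Pi(v))/\tr\mu^2
\]
is the Wigner distribution of $f$, up to a reflection.

Suppose first that $K_\mu\geq0$. By Theorem \ref{thm:hudson}, $f$ defines a stabilizer state. By \eqref{eq:kernel}, so does its marginal $\mu^2/\tr\mu^2$. This marginal is a multiple of a projection, so it equals $\mu$. Hence $\mu\in\cS(A)$.

In general $|K_\mu|\leq1$, and \eqref{eq:moyal} gives $\sum K_\mu=\sum K_\mu^2=d^2$. As $K_\mu\geq-d\eps$, the $d^4$ numbers $K_\mu(1-K_\mu)$ are at least $-2d\eps$ and have sum zero. They all have modulus at most $C\eps$. So $K_\mu$ is within $C\eps$ of a function $K$ with values in $\{0,1\}$. There are finitely many such functions, and the set of all $K_\mu$ is compact. Hence, if $\eps$ is below a threshold depending only on $A$, we have $K=K_\zeta$ for a state $\zeta$. By the first case $\zeta\in\cS(A)$.

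The function $K_\mu$ determines linearly the form \eqref{eq:kernel}, hence the tensor $\mu\otimes\mu/\tr\mu^2$, hence its partial trace $\mu/\tr\mu^2$. The latter has trace in $[1,d]$. Normalizing, we obtain $\|\mu-\zeta\|_1\leq C\max|K_\mu-K_\zeta|\leq C\eps$. Above the threshold the claim is trivial.
\end{proof}

In the next lemma $A'$ is any finite Abelian group of odd order, possibly trivial. It is essential that the constant does not depend on $A'$. We write $a$ for $a\otimes I$.

\begin{lemma}\label{lem:cov}
Let $X$ be a Wigner-positive operator on $\ell^2(A)\otimes\ell^2(A')$ with $\|X\|_2=1$, and let $\mu=\tr_2X^2$. For operators $a,b$ on $\ell^2(A)$, set
\[
c(a,b)=\tr(XaXb)-\tr(\mu a)\tr(\mu b),\qquad\gamma=\sum_yc(E_y,E_y).
\]
Then $c(a,a)\geq0$ for self-adjoint $a$, and $\dist(\mu,\cS(A))\leq C\gamma$.
\end{lemma}
\begin{proof}
For self-adjoint $a$ and $a'=a-\tr(\mu a)I$, we have $c(a,a)=\|X^{1/2}a'X^{1/2}\|_2^2\geq0$. The form $c$ is symmetric, so Cauchy--Schwarz gives $|c(E_y,E_{y'})|\leq\gamma$. Since the $E_y$ span, $|c(a,b)|\leq C\gamma\|a\|\|b\|$ for all $a,b$.

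Write $X=\sum e_{ij}\otimes X_{ij}$ with matrix units $e_{ij}$. Then
\begin{equation}\label{eq:blocks}
\tr(X_{ij}X_{kl})=\tr(Xe_{jk}Xe_{li})=\mu_{kj}\mu_{il}+O(\gamma).
\end{equation}
The self-adjoint operator $X_u=\tr_1(X\Pi(u))=\sum\Pi(u)_{ji}X_{ij}$ has Wigner distribution $W_X(u,\cdot)\geq0$. By \eqref{eq:moyal} on $A'$ and by \eqref{eq:blocks},
\[
0\leq\tr(X_uX_v)=\tr(\mu\Pi(u)\mu\Pi(v))+O(\gamma).
\]
Lemma \ref{lem:stable} completes the proof.
\end{proof}

The lemma gives an alternative. Either $\mu$ is close to a stabilizer state, or $\gamma$ is large. In the second case, measuring the first qudit increases the total Hilbert--Schmidt norm. The next proposition combines the two cases in one inequality.

\begin{proposition}\label{prop:product}
There is $t_0>0$, depending only on $A$, with the following property. Let $a_1,\dots,a_n$ be self-adjoint operators on $\ell^2(A)$ such that $\|a_j\|\leq t_0$ and $\tr(a_j\zeta)\leq0$ for all $\zeta\in\cS(A)$. Then every Wigner-positive operator $X$ on $\ell^2(A^n)$ satisfies
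\begin{equation}\label{eq:product}
\|X\|_2\leq\tr\Big(X\bigotimes_{j=1}^n(I-a_j)\Big).
\end{equation}
\end{proposition}
\begin{proof}
Take $t_0$ so small that $|r_y(a)|\leq1/2$ when $\|a\|\leq t_0$. We argue by induction on $n$; the case $n=0$ is an equality.

Let $\|X\|_2=1$, and use the notation of Lemma \ref{lem:cov} with $A'=A^{n-1}$. The operators $X_y=\tr_1(XE_y)$ are Wigner-positive. Since $E_y$ has rank one,
\[
\|X_y\|_2^2=\tr(XE_yXE_y)=\tr(\mu E_y)^2+c(E_y,E_y).
\]
Both $\|X_y\|_2$ and $\tr(\mu E_y)$ lie in $[0,1]$. Therefore $\|X_y\|_2\geq\tr(\mu E_y)+\frac12c(E_y,E_y)$, and by \eqref{eq:r}
\[
\sum_y(1-r_y(a_1))\|X_y\|_2\geq1-\tr(\mu a_1)+\frac\gamma4.
\]
By Lemma \ref{lem:cov}, $\tr(\mu a_1)\leq t_0\dist(\mu,\cS(A))\leq Ct_0\gamma$. We require also $Ct_0\leq1/4$. The induction hypothesis then gives
\[
1\leq\sum_y(1-r_y(a_1))\|X_y\|_2\leq\sum_y(1-r_y(a_1))\tr\Big(X_y\bigotimes_{j\geq2}(I-a_j)\Big).
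\]
As $\sum_y(1-r_y(a_1))E_y=I-a_1$, the last sum is the right-hand side of \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ be a Wigner-positive state with $S(\rho\|\sigma)=\cN(\rho)$. Let $a_1,\dots,a_n$ be as in Proposition \ref{prop:product}. For $J\subset\{1,\dots,n\}$ and $y=(y_j)_{j\in J}$, define
\[
\sigma_{J,y}=2^{-n}\tr_J\Big(\sigma\bigotimes_{j\in J}E_{y_j}\Big),\qquad R_{J,y}=\prod_{j\in J}(1+r_{y_j}(a_j))>0.
\]
Define $\rho_{J,y}$ in the same way, and write $\rho_{J,y}=p_{J,y}\hat\rho_{J,y}$ with $\hat\rho_{J,y}$ a state. Then $p$ is a probability distribution. It describes choosing $J$ uniformly and measuring the sites of $J$.

Each $\sigma_{J,y}$ is Wigner-positive. Applying \eqref{eq:product} on the unmeasured sites gives
\begin{equation}\label{eq:one}
\sum_{J,y}R_{J,y}\|\sigma_{J,y}\|_2\leq2^{-n}\sum_J\tr\Big(\sigma\bigotimes_{j\in J}(I+a_j)\bigotimes_{j\notin J}(I-a_j)\Big)=1.
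\end{equation}

We next recall why
\begin{equation}\label{eq:lindblad}
\sum_{J,y}p_{J,y}S(\hat\rho_{J,y})\leq S(\rho)
\end{equation}
(cf.\ \cite{lindblad}). Fix $J$ and purify $\rho$ with an environment. Since the $E_y$ have rank one, the unmeasured sites and the environment are jointly pure after the measurement. So $S(\hat\rho_{J,y})$ is the entropy of the conditional state of the environment. These conditional states average to a state of entropy $S(\rho)$, and concavity gives \eqref{eq:lindblad}.

The map $\rho\mapsto\bigoplus\rho_{J,y}$ is completely positive and trace preserving, so it does not increase relative entropy. Using $\sigma_{J,y}\leq\|\sigma_{J,y}\|_2I$ and then \eqref{eq:lindblad}, and summing over $p_{J,y}>0$, we get
\[
S(\rho\|\sigma)\geq\sum\tr\rho_{J,y}(\log\rho_{J,y}-\log\sigma_{J,y})\geq\sum p_{J,y}\log\frac{p_{J,y}}{\|\sigma_{J,y}\|_2}-S(\rho).
\]
By \eqref{eq:one} and Jensen's inequality, the last sum is at least $\sum p_{J,y}\log R_{J,y}$. Since $\log(1+r)\geq r-r^2$ for $|r|\leq1/2$, we arrive at
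\begin{align}
S(\rho)+\cN(\rho)&\geq\frac12\sum_j\sum_y\tr(\rho_jE_y)\log(1+r_y(a_j))\notag\\
&\geq\frac12\sum_j\big(\tr(\rho_ja_j)-C\|a_j\|^2\big).\label{eq:witness}
\end{align}

Let $\eps_j=\dist(\rho_j,\cP(A))\leq2$. By duality there are self-adjoint $b_j$, with $\|b_j\|\leq1$, such that
\[
\tr(\rho_jb_j)-m_j=\eps_j,\qquad\text{where }m_j=\max_{\zeta\in\cS(A)}\tr(\zeta b_j).
\]
Take $a_j=t\eps_j(b_j-m_jI)$ with $0<t\leq t_0/4$. Then $\|a_j\|\leq2t\eps_j\leq t_0$, and the last member of \eqref{eq:witness} is at least $\frac12(t-4Ct^2)\sum\eps_j^2$. A small $t$, depending only on $A$, gives \eqref{eq:main}.
\end{proof}

\section{Infinite quantum spin systems and thermodynamic limit}\label{sec:limit}
\begin{proof}[Proof of Theorem \ref{thm:zero}]
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear. Assume (b) and fix a cube $\Delta$. Let $Q_{m'}\subset Q_m$ be the largest cube tiled by translates of $\Delta$, say by $n$ of them. The quantity $\cN$ does not increase under partial traces. Theorem \ref{thm:main} for the group $A^\Delta$ therefore gives
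\[
n\dist\big(\omega_\Delta,\cP(A^\Delta)\big)^2\leq C_{A^\Delta}\big(S(\omega_{Q_{m'}})+\cN(\omega_{Q_m})\big).
\]
Since $n\sim m^\nu/|\Delta|$, we obtain $\omega_\Delta\in\cP(A^\Delta)$.

Extend $\omega_\Delta$ by the normalized trace outside $\Delta$. The result is a convex combination of stabilizer states of $\fA$, and it tends to $\omega$ as $\Delta\uparrow\Z^\nu$. This proves (c). The last assertion follows from Milman's theorem, since the set of stabilizer states is closed.
\end{proof}

Let $\cQ$ be the set of states $a\mapsto\tau(X^2a)$ of $\fA$, where $X$ is a local Wigner-positive operator with $\tau(X^2)=1$.

\begin{lemma}\label{lem:Q}
A pure state $\omega$ in the weak* closed convex hull of $\cQ$ is a stabilizer state.
\end{lemma}
\begin{proof}
By Milman's theorem, $\omega=\lim\tau(X_n^2\,\cdot)$ for some such operators $X_n$. Fix a finite set $\Delta$, and let $E$ be one of the operators $E_y$ for the group $A^\Delta$. The functionals $\tau(X_nEX_n\,\cdot)$ are positive and dominated by $\tau(X_n^2\,\cdot)$. Each limit point is thus dominated by $\omega$ and has mass $\omega(E)$. By purity it equals $\omega(E)\omega$. Hence
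\[
\tau(X_nEX_nE)-\tau(X_n^2E)^2\to0.
\]
Apply Lemma \ref{lem:cov}, with $A^\Delta$ in place of $A$, to the normalized operators $X_n$. We have just shown that $\gamma\to0$, while $\mu\to\omega_\Delta$. So $\omega_\Delta\in\cS(A^\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Let $\tilde\omega_\Lambda$ be $\omega_\Lambda^2/\tr\omega_\Lambda^2$, extended by the normalized trace. Since $\omega$ is Wigner-positive, $\tilde\omega_\Lambda\in\cQ$.

(a) If $\tr\omega_{\Lambda_n}^2\geq c>0$, then $\tilde\omega_{\Lambda_n}\leq c^{-1}\omega$ on the algebra of $\Lambda_n$. Every limit point is a state dominated by $c^{-1}\omega$, hence equal to $\omega$. Lemma \ref{lem:Q} applies. The remark on entropy follows from $\tr\rho^2\geq e^{-S(\rho)}$.

(b) Let $\Lambda=Q_m$. Let $\mathsf H$ be the sum of the interaction terms inside $\Lambda$, and $\mathsf H_\partial$ the sum of those meeting both $\Lambda$ and its complement. The ground state condition says that $\omega(a^*[\mathsf H+\mathsf H_\partial,a])\geq0$ for every $a$ supported in $\Lambda$.

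Write $\rho=\omega_\Lambda=\sum p_i|e_i\rangle\langle e_i|$. Let $\psi$ be a unit eigenvector for the lowest eigenvalue $e_0$ of $\mathsf H$, and take $a_i=\sqrt{p_i}\,|\psi\rangle\langle e_i|$. Then $\sum a_i^*a_i=\rho$ and $\sum a_i^*\mathsf Ha_i=e_0\rho$. Summing the ground state inequalities gives
\begin{equation}\label{eq:energy}
\tr(\rho^2\mathsf H)\leq(e_0+\|\mathsf H_\partial\|)\tr\rho^2+|\omega(\rho\mathsf H_\partial)|.
\end{equation}

We can write $\mathsf H_\partial$ as a linear combination of products $b\otimes b'$, with coefficients of total modulus $O(m^{\nu-1})$. Here $b$ is a contraction supported in $\Lambda$, and $0\leq b'\leq I$ is supported outside $\Lambda$. On $\Lambda$, the functional $\omega(\cdot\otimes b')$ has a density $0\leq\rho'\leq\rho$. Therefore
\[
|\omega(\rho b\otimes b')|=|\tr(\rho'\rho b)|\leq\|\rho'\|_2\|\rho\|_2\leq\tr\rho^2.
\]
Now \eqref{eq:energy} yields $\tilde\omega_\Lambda(\mathsf H)\leq e_0+O(m^{\nu-1})\leq\omega(\mathsf H)+O(m^{\nu-1})$.

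The averages $|\Lambda|^{-1}\sum_{x\in\Lambda}\tilde\omega_\Lambda\circ\vartheta_x$ lie in the convex hull of $\cQ$. Any limit point is translation-invariant, and its mean energy is at most that of $\omega$. The translation-invariant ground states are exactly the minimizers of the mean energy \cite[Theorem 6.2.58]{BR}. So the limit point is $\omega$, and Lemma \ref{lem:Q} applies.
\end{proof}

\section{Pure states with nonnegative Wigner distribution}\label{sec:counter}
\subsection{Rotated Weyl operators}
For an operator $X$ on finitely many qudits, define
\[
\|X\|_\maj=\min\{\tr Y:\ Y\geq0,\ |W_X|\leq W_Y\}.
\]
This is a norm, and $\|X\otimes X'\|_\maj\leq\|X\|_\maj\|X'\|_\maj$. The Wigner distribution of $|x\rangle\langle x'|$ has the same modulus as that of the projection onto $|2^{-1}(x+x')\rangle$. Hence
\begin{equation}\label{eq:units}
\big\||x\rangle\langle x'|\big\|_\maj\leq1.
\end{equation}
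The Weyl operators satisfy $\|w(z)/d\|_\maj=1$. A small rotation makes this norm smaller.

\begin{lemma}\label{lem:kappa}
There is a unitary $O$ on $\ell^2(A)$ such that the operators $U(z)=Ow(z)O^*$ satisfy
\[
\kappa:=\frac1{d^2}\sum_{z\in V}\|U(z)/d\|_\maj<1.
\]
\end{lemma}
\begin{proof}
Let $f_z=W_{U(z)}$ and $Y_z=d^{-1}\sum_u|f_z(u)|\Pi(u)$, so that $W_{Y_z}=|f_z|$. If $O=I$, then $|f_z|\equiv1$ and $Y_z=I$. Hence all $Y_z$ are positive when $O$ is close to $I$. In that case, by Cauchy--Schwarz and \eqref{eq:moyal},
\[
\|U(z)/d\|_\maj\leq\frac1{d^2}\sum_u|f_z(u)|\leq\Big(\frac1{d^2}\sum_u|f_z(u)|^2\Big)^{1/2}=1.
\]
The second inequality is strict unless $|f_z|\equiv1$. It remains to exclude this for one $z$.

Choose $x\in A$ and $\xi\in\widehat A$ with $\xi(x)\neq1$. The vectors $e=|0\rangle$ and $g=(|x\rangle-|{-x}\rangle)/\sqrt2$ are eigenvectors of $\Pi(0)$, with eigenvalues $1$ and $-1$. Let $O$ rotate their plane by the angle $t$ and fix its orthogonal complement. Then
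\[
O^*\Pi(0)O=\Pi(0)-2\sin^2t\,\big(|e\rangle\langle e|-|g\rangle\langle g|\big)\pm\sin2t\,\big(|e\rangle\langle g|+|g\rangle\langle e|\big).
\]
For $z=(0,\xi)$ the operator $w(z)$ is multiplication by $\xi$, and so
\[
f_z(0)=1-2\sin^2t\,(1-\operatorname{Re}\xi(x)).
\]
This lies in $(0,1)$ for small $t\neq0$.
\end{proof}

We fix such an $O$. For a finite set $M$ of qudits and $z\in V^M$, put $U(z)=\bigotimes_{j\in M}U(z_j)$. The average of $\|U(z)/d^{|M|}\|_\maj$ over $z$ is then at most $\kappa^{|M|}$.

\subsection{Purification}
Let $M$ and $R$ be disjoint finite sets of qudits; $R$ may be empty. Every operator $B:H_M\to H_M\otimes H_R$ has a unique expansion
\[
B=\sum_{z\in V^M,\,x\in A^R}\beta(z,x)\,U(z)\otimes|x\rangle.
\]
We set
\[
P_B=d^{-|M|}BB^*,\qquad|B|_1=\sum|\beta(z,x)|,\qquad|B|_4=\|B^*B\|_\tau^{1/2}.
\]
Both $|\cdot|_1$ and $|\cdot|_4$ are norms, multiplicative under tensor products. Moreover $|B|_4\leq\|B\|$ and $\tr P_B=\sum|\beta(z,x)|^2$.

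The following lemma extends a Wigner-positive state to one in which prescribed observables look pure. The extension is again Wigner-positive.

\begin{lemma}\label{lem:purify}
Let $\sigma$ be a Wigner-positive state on $M\cup R$, and let $B$ satisfy $P_B\leq\sigma$. Let $F$ be a further finite set of qudits, and $q=d^{|F|}$. Let $\cE$ be a set of Weyl operators on $M\cup R$ containing $I$. Suppose that $0<\eps<1$ and
\[
\tr P_B\geq1-\eps,\qquad3q\,\kappa^{|M|}|B|_1^2\leq\eps,\qquad3|\cE|\,|B|_4^4/q\leq\eps^2.
\]
Then there are a Wigner-positive state $\rho$ on $M\cup R\cup F$ and an operator $B_1:H_M\to H_M\otimes H_{R\cup F}$ such that:
\begin{itemize}
\item[(a)] $\|\tr_F\rho-\sigma\|_1\leq2\eps$;
\item[(b)] $P_{B_1}\leq\rho$, $\tr P_{B_1}\geq1-2\eps$, $|B_1|_1\leq\sqrt q\,|B|_1$ and $|B_1|_4\leq2$;
\item[(c)] $\delta_a(\rho)\leq12\sqrt\eps$ for all $a\in\cE$.
\end{itemize}
\end{lemma}
\begin{proof}
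Let $z_g$, $g\in A^F$, be independent and uniform in $V^M$, and put
\[
B'=q^{-1/2}\sum_gBU(z_g)\otimes|g\rangle.
\]
Then $|B'|_1\leq\sqrt q\,|B|_1$ and $P_{B'}=P_B\otimes I/q+X$, where
\[
X=\frac1{q\,d^{|M|}}\sum_{g\neq h}BU(z_g)U(z_h)^*B^*\otimes|g\rangle\langle h|.
\]
The operator $X$ is self-adjoint, and $\tr_FX=0$.

Expand $B$ and $B^*$. Each term contains, up to a phase, a factor $U(z+z_g-z_h-z')$, whose argument is uniformly distributed. By \eqref{eq:units} and Lemma \ref{lem:kappa},
\[
\mathbb E\|X\|_\maj\leq q\,\kappa^{|M|}|B|_1^2\leq\eps/3.
\]
For $a\in\cE$, the operator $B'^*aB'=q^{-1}\sum_gU(z_g)^*B^*aBU(z_g)$ is an average of $q$ independent terms with mean $\tau(B^*aB)I$. H\"older's inequality gives $\|B^*aB\|_\tau\leq|B|_4^2$. Therefore
\[
\mathbb E\sum_{a\in\cE}\|B'^*aB'-\tau(B^*aB)I\|_\tau^2\leq|\cE|\,|B|_4^4/q\leq\eps^2/3.
\]
By Markov's inequality we can fix the $z_g$ so that $\|X\|_\maj\leq\eps$ and
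\begin{equation}\label{eq:decouple}
\|B'^*aB'-\tau(B^*aB)I\|_\tau\leq\eps,\qquad a\in\cE.
\end{equation}

Choose $Y\geq0$ with $|W_X|\leq W_Y$ and $\tr Y\leq\eps$, and set
\[
\rho=\frac{\sigma\otimes I/q+X+Y}{1+\tr Y},\qquad B_1=\frac{B'}{\sqrt{1+\tr Y}}.
\]
We have $\sigma\otimes I/q+X\geq P_{B'}$, so $\rho\geq P_{B_1}\geq0$. Also $W_\rho\geq0$ and $\tr\rho=1$. Part (a) follows from $\tr_FX=0$. Part (b) follows from $\tr P_{B'}=\tr P_B$ and from \eqref{eq:decouple} with $a=I$.

For (c), let $0\leq\phi\leq\rho$. Since $\|\rho-P_{B_1}\|_1\leq2\eps$, Lemma \ref{lem:delta}(a) gives $0\leq\phi'\leq P_{B_1}$ with $\|\phi-\phi'\|_1\leq2\sqrt{2\eps}$. Write $\phi'=d^{-|M|}B_1eB_1^*$ with $0\leq e\leq I$. Then $\phi'(a)=\tau(eB_1^*aB_1)$, and by \eqref{eq:decouple} this is within $\eps$ of $\tau(e)\tr(P_{B_1}a)$. Hence
\[
|\phi(a)-\tau(e)\rho(a)|\leq2\sqrt{2\eps}+3\eps\leq6\sqrt\eps,\qquad a\in\cE.
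\]
Comparing with the case $a=I$ gives (c).
\end{proof}

\subsection{Generic states}
\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a local Weyl operator $a$ and $s>0$, the set $\{\omega\in\cW:\delta_a(\omega)<s\}$ is open in $\cW$, by Lemma \ref{lem:delta}(c). We show that it is dense.

Let $\omega\in\cW$ and $0<\eps<1$, and let $\Lambda$ be a finite set containing the support of $a$. Let $\Lambda'$ be a finite set disjoint from $\Lambda$, and take
\[
M=\Lambda\cup\Lambda',\qquad R=\emptyset,\qquad B=(d^{|\Lambda|}\omega_\Lambda)^{1/2}\otimes I,\qquad\sigma=P_B,\qquad\cE=\{I,a\}.
\]
The norms $|B|_1$ and $|B|_4$ do not depend on $\Lambda'$. The hypotheses of Lemma \ref{lem:purify} thus hold if we choose first $|F|$ and then $|\Lambda'|$ large. Extend the resulting state by the normalized trace. We obtain $\omega'\in\cW$ with
\[
\|\omega'_\Lambda-\omega_\Lambda\|_1\leq2\eps,\qquad\delta_a(\omega')\leq12\sqrt\eps.
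\]
This proves density. The pure states in $\cW$ are the intersection of these open sets over all $a$ and all rational $s>0$. Baire's theorem gives the first assertion.

The marginal of a stabilizer state at the origin lies in the finite set $\cS(A)$. Mix the state with a small amount of a state in $\cW$ that has a different marginal there. The mixture is not a stabilizer state. So the closed set of stabilizer states has empty interior in $\cW$.
\end{proof}

\subsection{Translation-invariant states}
It suffices to prove Theorem \ref{thm:TI} for $\nu=1$. For $\nu>1$ one takes the tensor product of copies of the state on parallel lines.

Call the two qudits at each site \emph{main} and \emph{spare}. For an interval, $M$ and $R$ denote its main and spare qudits, unless stated otherwise. If $\rho$ is a state on $m$ consecutive sites, let $\bar\rho$ be the average of the $m$ translates of the periodic state $\cdots\otimes\rho\otimes\rho\otimes\cdots$. It is translation-invariant, and it is Wigner-positive if $\rho$ is.

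\begin{definition}
Let $\lambda\geq0$ and $\eta>0$. A Wigner-positive state $\rho$ on $m\geq1/\eta$ consecutive sites is \emph{$(\lambda,\eta)$-admissible} if there is an operator $B$ such that
\[
P_B\leq\rho,\qquad\tr P_B\geq1-\eta,\qquad|B|_1\leq d^{\lambda m},\qquad|B|_4\leq2.
\]
\end{definition}

Fix $\lambda_*>0$ with $\kappa\,d^{72\lambda_*}<1$.

\begin{proposition}\label{prop:step}
Let $\rho$ be $(\lambda,\eta)$-admissible, with $\lambda,\eta\leq\lambda_*$. For every finite interval $\Delta$ and every $\eta'>0$ there is a $(\lambda+35\eta,\eta')$-admissible state $\rho'$ such that
\[
\|(\overline{\rho'})_\Delta-\bar\rho_\Delta\|_1\leq100\eta,\qquad\delta_a(\overline{\rho'})\leq300\eta
\]
for all Weyl operators $a$ supported in $\Delta$.
\end{proposition}
\begin{proof}
Let $m$ and $B$ be as in the definition. Throughout, $n$ is large, and $o(1)$ refers to $n\to\infty$ with all other data fixed.

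\emph{Step 1: decomposing $\bar\rho_{[1,n]}$.} For each of the $m$ translates, $[1,n]$ consists of at most $n/m$ complete blocks and at most $2m$ other sites. On each complete block write $\rho=P_B+(\rho-P_B)$, and expand the product. Discard the terms in which $\rho-P_B$ occurs more than $2\eta n/m$ times. By Chebyshev's inequality their total trace is $o(1)$.

At most $m2^{n/m}$ terms remain. Each is a tensor product of copies of $P_B$ and of an operator $Z\geq0$, with $\tr Z\leq1$, on $r\leq2\eta n+2m\leq3\eta n$ sites. We have
\[
Z=\sum_{x\in A^r}P_{B_x},\qquad B_x=d^{r/2}\sqrt Z\,(I\otimes|x\rangle).
\]
Here $|B_x|_4\leq d^{r/2}$. Also $|B_x|_1\leq d^{3r/2}$, because $B_x$ has $d^{3r}$ coefficients and $\tr P_{B_x}\leq1$.

Recall that $1/m\leq\eta$ and $2<d$. We obtain at most $d^{4\eta n}$ operators $B_\alpha$ on $[1,n]$ with
\[
\sum_\alpha P_{B_\alpha}\leq\bar\rho_{[1,n]},\qquad\sum_\alpha\tr P_{B_\alpha}=1-o(1),
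\]
\[
|B_\alpha|_1\leq d^{(\lambda+5\eta)n},\qquad|B_\alpha|_4\leq d^{3\eta n}.
\]

\emph{Step 2: purifying.} Let $k=\lceil4\eta n\rceil$, $l=\lceil41\eta n\rceil$ and $n'=n+k+l$. Append $k$ sites and then $l$ more sites to $[1,n]$. Let $M$ be all the main qudits, $R$ the spare qudits of the first $n+k$ sites, and $F$ the spare qudits of the last $l$ sites. Label the $B_\alpha$ by $\alpha\in A^k$, adding zero operators if necessary, and put
\[
B_0=d^{k/2}\sum_\alpha B_\alpha\otimes\big(|0\rangle\langle\alpha|\otimes|0\rangle\big)\otimes I.
\]
The middle factor acts on the $k$ added sites, and $I$ acts on the main qudits of the last $l$ sites. Then
\[
P_{B_0}\leq\sigma:=\bar\rho_{[1,n]}\otimes|0,0\rangle\langle0,0|\otimes I/d^l,\qquad\tr P_{B_0}=1-o(1),
\]
and $\sigma$ is a Wigner-positive state. The middle factor has $|\cdot|_1\leq d^{k/2}$ and $|\cdot|_4\leq1$. So
\[
|B_0|_1\leq d^{2k+(\lambda+5\eta)n}\leq d^{(\lambda+14\eta)n},\qquad|B_0|_4\leq d^{3k/2+3\eta n}\leq d^{10\eta n}.
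\]

Let $\cE$ be the set of Weyl operators supported in some translate of $\Delta$ inside $[1,n]$. Then $|\cE|=O(n)$. With $q=d^l$ we have
\[
q\,\kappa^{n'}|B_0|_1^2\leq(\kappa\,d^{2\lambda+70\eta})^n=o(1),\qquad|\cE|\,|B_0|_4^4/q=O(nd^{-\eta n})=o(1).
\]
Lemma \ref{lem:purify} applies with $\eps=o(1)$ and gives a state $\rho'$ on $n'$ sites. By part (b) of that lemma, $\rho'$ is $(\lambda+35\eta,\eta')$-admissible for large $n$.

\emph{Step 3: averaging.} Let $\omega_t$, $t=1,\dots,n'$, be the translates of the periodic product of copies of $\rho'$. Call $t$ \emph{good} if $\Delta$ lies within the first $n$ sites of a block of $\omega_t$. The other $t$ form a proportion at most $(k+l+|\Delta|)/n'\leq46\eta$. By parts (a) and (c) of Lemma \ref{lem:purify}, uniformly in good $t$,
\begin{equation}\label{eq:good}
\|(\omega_t)_\Delta-\bar\rho_\Delta\|_1=o(1),\qquad\delta_a(\omega_t)=o(1).
\end{equation}
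Hence $\|(\overline{\rho'})_\Delta-\bar\rho_\Delta\|_1\leq92\eta+o(1)\leq100\eta$.

Let $0\leq\phi\leq\overline{\rho'}$. We claim that
\begin{equation}\label{eq:split}
\phi=\frac1{n'}\sum_t\phi_t\qquad\text{with }0\leq\phi_t\leq\omega_t.
\end{equation}
Group equal states, and write $\overline{\rho'}=\sum p_i\omega^{(i)}$ with distinct $\omega^{(i)}$. Choose a local self-adjoint $b$ such that the numbers $\omega^{(i)}(b)$ are distinct. The averages $b_K=K^{-1}\sum_{s=K+1}^{2K}\vartheta_{sn'}(b)$ have mean $\omega^{(i)}(b)$ and variance $O(1/K)$ in $\omega^{(i)}$. So there are spectral projections $P_{i,K}$ of $b_K$, with sum $I$, such that $\omega^{(j)}(P_{i,K})\to\delta_{ij}$.

A given local operator $a'\geq0$ commutes with these projections for large $K$. Thus
\[
0\leq\phi(a'P_{i,K})\leq\overline{\rho'}(a'P_{i,K})\longrightarrow p_i\,\omega^{(i)}(a').
\]
Along a subsequence, $p_i^{-1}\phi(\,\cdot\,P_{i,K})$ therefore converges to a functional $0\leq\phi^{(i)}\leq\omega^{(i)}$. We have $\phi=\sum p_i\phi^{(i)}$, which proves \eqref{eq:split}.

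By \eqref{eq:split} and \eqref{eq:good},
\[
\delta_a(\overline{\rho'})\leq\frac1{n'}\sum_t\Big(\delta_a(\omega_t)+|\omega_t(a)-\overline{\rho'}(a)|\Big)\leq100\eta+4\cdot46\eta+o(1)\leq300\eta.
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TI}]
Fix $x\in A\setminus\{0\}$ and a large even integer $m$. Let $\rho_0=P_B$, where
\[
B=I\otimes|0,x,0,x,\dots,0,x\rangle
\]
on $m$ sites. This state is $(0,1/m)$-admissible. Put $\eta_j=2^{-j}/m$, and require $70/m\leq\lambda_*$.

We construct $(\lambda_j,\eta_j)$-admissible states $\rho_j$ and intervals $\Delta_j\uparrow\Z$, starting from $\lambda_0=0$ and $\Delta_0=\{0\}$. Given $\rho_j$ and $\Delta_j$, Proposition \ref{prop:step} provides $\rho_{j+1}$, with $\lambda_{j+1}=\lambda_j+35\eta_j\leq\lambda_*$ and
\[
\|(\bar\rho_{j+1}-\bar\rho_j)_{\Delta_j}\|_1\leq100\eta_j.
\]
By Lemma \ref{lem:delta}(c), we can then choose $\Delta_{j+1}\supset\Delta_j\cup[-j,j]$ so large that
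\[
\delta_a\big((\bar\rho_{j+1})_{\Delta_{j+1}}\big)\leq400\eta_j
\]
for all Weyl operators $a$ supported in $\Delta_j$.

The states $\bar\rho_j$ converge weak* to a translation-invariant Wigner-positive state $\omega$, and $\|(\omega-\bar\rho_j)_{\Delta_j}\|_1\leq200\eta_j$. For fixed $a$ and large $j$, Lemma \ref{lem:delta} gives
\[
\delta_a(\omega)\leq\delta_a(\omega_{\Delta_{j+1}})\leq400\eta_j+6\sqrt{200\eta_{j+1}}\longrightarrow0.
\]
Hence $\omega$ is pure.

The marginal of $\omega$ on a spare qudit is within $200/m$ of $\frac12(|0\rangle\langle0|+|x\rangle\langle x|)$. This operator has rank two, and $d$ is odd, so it is not in the finite set $\cS(A)$. For $m$ large, $\omega$ is therefore not a stabilizer state.
\end{proof}

\section{Further examples}\label{sec:examples}
\subsection{Product representations and gapped chains}
Consider a unit vector in an incomplete tensor product of the spaces $\ell^2(A)$, with arbitrary reference vectors. It is a norm limit of local modifications of the reference product vector. Its state thus satisfies $\tr\omega_\Lambda^2\to1$, and Theorem \ref{thm:pure}(a) applies. That theorem also applies to gapped pure ground states of chains with bounded finite-range interactions, by the area law \cite{hastings,matsui}.

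\subsection{Slowly growing entanglement}
Let $\Lambda_n\uparrow\Z^\nu$, and let $h(n)\geq0$ tend to infinity. Choose an infinite set $\Gamma\subset\Z^\nu$ so sparse that $|\Gamma\cap\Lambda_n|\log d\leq h(n)$ for all $n$. On $\Gamma$ place a Wigner-positive pure state that is not a stabilizer state; one exists by Theorem \ref{thm:generic}, after relabelling the sites. On every other site place $|0\rangle$. The resulting state is a counterexample to Hudson's theorem with $S(\omega_{\Lambda_n})\leq h(n)$. So no unbounded rate of growth can replace the boundedness in Theorem \ref{thm:pure}(a).

\subsection{The three-state Potts chain}
Let $A=\Z_3$, and let $X$ and $Z$ be the shift and clock operators. On a ring of $2n\geq4$ sites, consider the sum of the translates of
\[
k=-J(Z^*\otimes Z+Z\otimes Z^*)-h(X+X^*)\otimes I,\qquad J\geq h>0.
\]
This includes the critical point $J=h$ studied in \cite{white}. By the Perron--Frobenius theorem the ground state $\psi_n$ is unique, hence translation-invariant.

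The operators $Z^*\otimes Z$ and $X\otimes I$ do not commute, so at most one of them has nonzero expectation in a stabilizer state. Hence $\tr(\zeta k)\geq-2J$ on $\cP(A^2)$. On the other hand, the product of the normalized vectors $|0\rangle+t|1\rangle+t|2\rangle$ has energy $-2J-4ht+O(t^2)$ per site. The two-site marginals of $\psi_n$ therefore stay at a distance from $\cP(A^2)$ that is bounded below, uniformly in $n$. Since $S(\psi_n)=0$, Theorem \ref{thm:main} for the group $A^2$ gives
\[
\cN(\psi_n)\geq c\,n,\qquad c=c(J,h)>0.
\]

\end{document}
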